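\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\ot}{\otimes}
\newcommand{\vps}{\varepsilon}
\newcommand{\YD}{{}^H_H\mathcal{YD}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hdet}{hdet}

\begin{document}

\title[Calabi-Yau criteria for braided Hopf algebras]{A short proof of the Calabi-Yau criteria for braided Hopf algebras and their biproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu and Zhang determined when the Calabi-Yau property passes from a braided Hopf algebra $R$ to its biproduct $R\#H$ with a semisimple Hopf algebra $H$, and when it passes back if $H$ is a finite group algebra. We give a short elementary proof of both criteria, based on the map $R\#H\to R$ defined by an integral on $H$. The proof works over any field and needs no Noetherian hypothesis. It also extends the second criterion to every finite dimensional cosemisimple $H$.
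\end{abstract}

\maketitle

\section*{Introduction}

The Calabi-Yau (CY) property of an algebra \cite{g} is a condition on bimodules, but for a Hopf algebra it can be read off from the trivial module and the antipode. Brown and Zhang \cite{bz} computed the rigid dualizing complex of a Noetherian AS-Gorenstein Hopf algebra in these terms, and He, Van Oystaeyen and Zhang \cite{hvz} derived a CY criterion for Noetherian Hopf algebras. For smash products of $p$-Koszul CY algebras, the work of Wu and Zhu \cite{wz} and of Liu, Wu and Zhu \cite{lwz} showed that the obstruction to being CY is the homological determinant of the action.

Yu and Zhang \cite{yz} considered the biproduct $A=R\#H$, where $R$ is a Noetherian braided Hopf algebra in $\YD$. Write $S$ for the antipode of $A$. Their first main theorem \cite[Thm.~2.8]{yz} says that if $H$ is semisimple and $R$ is CY, then $A$ is CY exactly when the homological determinant is trivial and $S^2$ is inner. The second \cite[Thm.~3.10]{yz} says that if $H$ is a finite group algebra and $A$ is CY, then $R$ is CY exactly when $S^2$ restricts to an inner automorphism of $R$. The first proof uses a spectral sequence to establish AS-regularity and then applies \cite{hvz}. The second uses rigid dualizing complexes and the self-duality of an auxiliary subalgebra of $A^e$.

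Both directions belong to broader theories. The passage from an algebra to a smash product was studied by Reyes, Rogalski and Zhang \cite{rrz}, by Le Meur \cite{lm}, and, for Hopf Galois extensions, by Zhu \cite{z}. Le Meur also removed the Noetherian hypothesis from the criterion of \cite{hvz}. In the other direction, Kr\"ahmer \cite{k} computed the Hochschild cohomology of a coideal subalgebra $B\subseteq A$ with coefficients in $B\ot A$. He located $\Ext^*_{B^e}(B,B^e)$ in it as a direct summand, which he described by means of a Hopf bimodule structure; see also \cite{lw}. Bichon and Nguyen \cite{bn} obtained a twisted CY criterion for Hopf algebras in the comodule category of a coquasitriangular Hopf algebra.

In this paper we prove the two theorems of Yu and Zhang directly (Theorems \ref{up} and \ref{down}), using none of the results above. An integral on $H$ defines a map $E:A\to R$, and composition with $E$ turns duals over $A$ into duals over $R$. Together with an explicit formula for the bimodule dual of a resolution of $A$, this gives the first theorem. For the second we use the identity
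$$E(a_1)\ot S(a_2)=a_1\ot E(S(a_2)),$$
which shows that $E$ is a self-adjoint projection for the same duality. The computation for $A$ therefore restricts to $R$. No dualizing complexes, spectral sequences or injective dimensions occur, and $S$ is not assumed to be bijective.

Several ingredients are known, and we include their proofs. Lemma \ref{cyint} is the argument of \cite[Prop.~1.11]{yz}. Lemma \ref{frob} is the classical Frobenius property of $R\subseteq R\#H$, cf.\ \cite{kt}. Proposition \ref{hopf} is the computation of \cite{bz}, in a form close to those of \cite{k} and \cite[Sec.~3.2]{lm}. The idea of resolving the bimodule $R$ by means of a resolution of $\kk$ over $A$ is taken from \cite{yz}, and that of passing to a direct summand from \cite{k}. Our contribution is to make both comparisons between $R$ and $A$ with the single map $E$, and in particular to identify the summand by self-adjointness (Proposition \ref{restrict}).

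Section 1 fixes notation and recalls the definitions. Section 2 treats the passage from $R$ to $R\#H$, and Section 3 the passage from $R\#H$ to $R$.

In what follows $\kk$ is an arbitrary field, $H$ is a finite dimensional Hopf algebra over $\kk$, $R$ is a braided Hopf algebra in $\YD$, and $A=R\#H$.

\section{Preliminaries}

Modules are left modules unless we say otherwise, and $\ot$ stands for $\ot_\kk$. A module is \emph{perfect} if it has a finite resolution by finitely generated projective modules. Direct summands of perfect modules are perfect \cite[Ch.~VIII]{br}.

\subsection{Braided Hopf algebras}

We denote the action of $H$ on $R$ by $h\cdot r$ and the coaction by $r\mapsto r_{(-1)}\ot r_{(0)}$. The biproduct $A$ is an ordinary Hopf algebra \cite{ra}, and we write $\Delta(a)=a_1\ot a_2$. It contains $R$ as a subalgebra and $H$ as a Hopf subalgebra, with $hr=(h_1\cdot r)h_2$, and we write $rh$ for $r\#h$. Since $S_H$ is bijective, multiplication gives bijections
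\begin{equation}\label{free}
R\ot H\cong A\cong H\ot R .
\end{equation}
The map $\pi:A\to H$, $\pi(rh)=\vps(r)h$, is a Hopf algebra map. For $r\in R$ we have
\begin{equation}\label{biprod}
\Delta(r)\in A\ot R,\qquad r_1\ot\pi(r_2)=r\ot1,\qquad S(r)=S_H(r_{(-1)})S_R(r_{(0)}).
\end{equation}
As $S_R$ is colinear, applying the last formula twice gives
\begin{equation}\label{square}
S^2(r)=S_H(r_{(-1)})\,S_R^2(r_{(0)})\,S_H^2(r_{(-2)})=S_H(r_{(-1)})\cdot S_R^2(r_{(0)}),
\end{equation}
cf.\ \cite[Lemma 2.6]{yz}. In particular $S^2(R)\subseteq R$.

\subsection{Integrals on $H$}

By the Larson-Sweedler theorem \cite[Thm.~2.1.3]{mo}, there is a linear form $\lambda:H\to\kk$ such that $h_1\lambda(h_2)=\lambda(h)1$ for all $h\in H$ and the bilinear form $(h,g)\mapsto\lambda(hg)$ is nondegenerate. If $H$ is cosemisimple, then $\lambda$ can be chosen with $\lambda(1)=1$ and $\lambda S_H=\lambda$, cf.\ \cite[Ch.~2]{mo}. For a group algebra, $\lambda$ is the coefficient of the identity element. Define
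$$E:A\to A,\qquad E(a)=a_1\lambda(\pi(a_2)).$$
By \eqref{biprod}, $E(ras)=rE(a)s$ for $r,s\in R$, and $E(h)=\lambda(h)1$ for $h\in H$. Thus $E$ is a homomorphism of $R$-bimodules from $A$ to $R$.

\subsection{Calabi-Yau algebras}

Let $B$ be an algebra and $B^e=B\ot B^{op}$. For a $B$-bimodule $Y$, the space $\Hom_{B^e}(Y,B^e)$ consists of the maps $Y\to B\ot B$ that are linear for the outer action $a(x\ot y)b=ax\ot yb$. It is a bimodule through the inner action $a*(x\ot y)*b=xb\ot ay$.

The algebra $B$ is \emph{homologically smooth} if it is a perfect $B^e$-module. It is \emph{CY of dimension $d$} if, in addition, $\Ext^i_{B^e}(B,B^e)$ vanishes for $i\neq d$ and is isomorphic to the bimodule $B$ for $i=d$.

For an algebra endomorphism $\sigma$ of $B$, let $B_\sigma$ be $B$ with the right action twisted by $\sigma$. An isomorphism of left modules $B_\sigma\to B$ is right multiplication by a unit $u$, and it is right linear exactly when $\sigma(b)u=ub$ for all $b$. Hence
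\begin{equation}\label{inner}
B_\sigma\cong B\text{ as bimodules}\iff\sigma\text{ is an inner automorphism of }B.
\end{equation}

\subsection{Homological integrals and determinants}

Let $B$ be an algebra with an augmentation $\vps$. We say that $B$ \emph{has a homological integral in degree $d$} if $\kk$ is a perfect $B$-module and $\Ext^i_B(\kk,B)$ is zero for $i\ne d$ and one-dimensional for $i=d$. Then $B$ acts on the right of $\Ext^d_B(\kk,B)$ through a character $\xi_B$. The integral is \emph{trivial} if $\xi_B=\vps$.

\begin{lem}\label{cyint}
An augmented CY algebra $B$ of dimension $d$ has a trivial homological integral in degree $d$.
\end{lem}

\begin{proof}
Let $Q_\bullet\to B$ be a finite resolution by finitely generated projective bimodules. It splits as a complex of right modules, so $Q_\bullet\ot_B\kk$ is a finite resolution of $\kk$ by finitely generated projective modules. Put $Q^\vee=\Hom_{B^e}(Q_\bullet,B^e)$. The map $1\ot f\mapsto(\id\ot\vps)f$ gives an isomorphism of complexes of right modules
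$$\kk\ot_BQ^\vee\cong\Hom_B(Q_\bullet\ot_B\kk,B),$$
as one checks on the bimodule $B^e$. Now $Q^\vee$ is a bounded complex of projective bimodules whose only cohomology is $B$, in degree $d$. So it splits as a complex of left modules, and the only cohomology of $\kk\ot_BQ^\vee$ is $\kk\ot_BB=\kk$, in degree $d$.
\end{proof}

A projective resolution $P_\bullet$ of $\kk$ over $A$ is also one over $R$, by \eqref{free}. The action of $H$ on $\Hom_R(P_\bullet,R)$ given by
$$(h\rightharpoonup f)(p)=h_2\cdot f(S_H^{-1}(h_1)p)$$
induces an action on $\Ext^*_R(\kk,R)$. If $R$ has a homological integral in degree $d$, then $H$ acts on $\Ext^d_R(\kk,R)$ through a character $\eta$. The \emph{homological determinant} is $\hdet=\eta S_H$, and it is \emph{trivial} if $\hdet=\vps$. This is the definition used in \cite{yz}, which goes back to \cite{jz,kkz}.

\section{The Calabi-Yau property of the biproduct}

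We first compare duals over $A$ with duals over $R$.

\begin{lem}\label{frob}
Let $M$ be an $A$-module and $Y$ an $A$-bimodule. Composition with $E$ and with $E\ot E$ gives natural isomorphisms
$$\Hom_A(M,A)\cong\Hom_R(M,R),\qquad \Hom_{A^e}(Y,A^e)\cong\Hom_{R^e}(Y,R^e)$$
of right $R$-modules and of $R$-bimodules, respectively.
\end{lem}

\begin{proof}
Consider the $A$-linear map $A\to\Hom_R(A,R)$, $a\mapsto E(-\,a)$. By \eqref{free}, its source is $H\ot R$ and its target is $\Hom_\kk(H,R)$. It sends $gr$ to $h\mapsto\lambda(hg)r$, so it is bijective by nondegeneracy. Therefore
$$\Hom_A(M,A)\cong\Hom_A(M,\Hom_R(A,R))\cong\Hom_R(M,R).$$
The composite is $f\mapsto Ef$, which is right $R$-linear. The second isomorphism is obtained in the same way, with $A^e,R^e,H^e,E\ot E,\lambda\ot\lambda$ in place of $A,R,H,E,\lambda$.
\end{proof}

\begin{lem}\label{integral}
Suppose that $H$ is semisimple and that $R$ has a homological integral in degree $d$. Then so does $A$, and $\xi_A(rh)=\xi_R(r)\hdet(h)$.
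\end{lem}

\begin{proof}
Inducing a resolution from $R$ to $A$ shows that $A\ot_R\kk$ is a perfect $A$-module. By \eqref{free} this module is $H$, with $A$ acting through $\pi$. As $H$ is semisimple, $\kk$ is a direct summand of it and hence is perfect. Lemma \ref{frob}, applied to a projective resolution $P_\bullet$ of $\kk$ over $A$, gives $\Ext^i_A(\kk,A)\cong\Ext^i_R(\kk,R)$ as right $R$-modules. It remains to find $\xi_A$ on $H$.

A finite dimensional semisimple algebra has a nondegenerate trace form $\tau$. So $\lambda=\tau(u\,-)$ for a unit $u\in H$, and $\lambda(hg)=\lambda(guhu^{-1})$. For $a=rg$ with $r\in R$ and $g\in H$ we get
\begin{align*}
h_2\cdot E(S_H^{-1}(h_1)a)&=\lambda(S_H^{-1}(h_1)g)\;(h_3S_H^{-1}(h_2))\cdot r\\
&=\lambda(S_H^{-1}(h)g)\,r=E(a\,uS_H^{-1}(h)u^{-1}).
\end{align*}
Thus $h\rightharpoonup Ef=E(f\,uS_H^{-1}(h)u^{-1})$ for $f\in\Hom_A(P_\bullet,A)$. On cohomology this reads $\eta(h)=\xi_A(S_H^{-1}(h))$, that is, $\hdet=\xi_A|_H$.
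\end{proof}

For an $A$-module $P$, let $P^*$ be the right module $\Hom_A(P,A)$. We make $P\ot A$ and $P^*\ot A$ into $A$-bimodules by
\begin{equation}\label{actions}
a(p\ot y)b=a_1p\ot a_2yb,\qquad a(f\ot x)b=fb_1\ot axS^2(b_2).
\end{equation}

\begin{prop}\label{hopf}
Let $P$ be a finitely generated projective $A$-module. Then $P\ot A$ is a finitely generated projective bimodule, and the formula
$$\theta(f\ot x)(p\ot y)=c_1\ot xS(c_2)y,\qquad\text{where }c=f(p),$$
defines a bimodule isomorphism $\theta:P^*\ot A\to\Hom_{A^e}(P\ot A,A^e)$, natural in $P$.
\end{prop}

\begin{proof}
The two computations
\begin{align*}
\theta(f\ot x)(a_1p\ot a_2yb)&=a_1c_1\ot xS(c_2)S(a_2)a_3yb=ac_1\ot xS(c_2)yb,\\
\theta(fb_1\ot axS^2(b_2))(p\ot y)&=c_1b_1\ot axS^2(b_3)S(b_2)S(c_2)y=c_1b\ot axS(c_2)y
\end{align*}
show that $\theta$ is well defined and is a bimodule map. It is natural in $P$, so by additivity we may assume that $P=A$. The map $a\ot b\mapsto a_1\ot a_2b$ has the inverse $a\ot b\mapsto a_1\ot S(a_2)b$. Hence $P\ot A$ is the free bimodule on $1\ot1$. After identifying $P^*$ with $A$ and evaluating at $1\ot 1$, the map $\theta$ becomes $c\ot x\mapsto c_1\ot xS(c_2)$. This has the inverse $c\ot x\mapsto c_1\ot xS^2(c_2)$.
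\end{proof}

\begin{cor}\label{hopfext}
If $A$ has a trivial homological integral in degree $d$, then $A$ is homologically smooth, and $\Ext^i_{A^e}(A,A^e)$ is zero for $i\neq d$ and is $A_{S^2}$ for $i=d$.
\end{cor}

\begin{proof}
Let $P_\bullet\to\kk$ be a finite resolution by finitely generated projective $A$-modules. By Proposition \ref{hopf}, $P_\bullet\ot A$ is a finite resolution of $\kk\ot A=A$ by finitely generated projective bimodules, and
$$\Ext^i_{A^e}(A,A^e)\cong \mathrm H^i(P_\bullet^*\ot A)=\Ext^i_A(\kk,A)\ot A .$$
The actions are those of \eqref{actions}. Since $\xi_A=\vps$, the bimodule in degree $d$ is $A_{S^2}$.
\end{proof}

We can now prove the first criterion.

\begin{thm}[{\cite[Thm.~2.8]{yz}}]\label{up}
Assume that $H$ is semisimple and $R$ is CY of dimension $d$. Then $R\#H$ is CY if and only if $\hdet$ is trivial and the map
$$\phi(r\#h)=\bigl(S_H(r_{(-1)})\cdot S_R^2(r_{(0)})\bigr)\#S_H^2(h)$$
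is an inner automorphism of $R\#H$. In that case its dimension is $d$.
\end{thm}

\begin{proof}
By \eqref{square}, $\phi=S^2$. By Lemmas \ref{cyint} and \ref{integral}, $A$ has a homological integral in degree $d$, with $\xi_A(rh)=\vps(r)\hdet(h)$. If $A$ is CY, then $\xi_A=\vps$ by Lemma \ref{cyint}, so $\hdet$ is trivial. If $\hdet$ is trivial, then $\xi_A=\vps$, and Corollary \ref{hopfext} and \eqref{inner} show that $A$ is CY, necessarily of dimension $d$, exactly when $S^2$ is inner.
\end{proof}

\begin{eg}
Let $H$ be the group algebra of a cyclic group $\langle g\rangle$ of order $n$, with $n\neq0$ in $\kk$, and let $q^n=1$. Take the CY algebra $R=\kk[x]$, with $x$ primitive, $g\cdot x=qx$ and coaction $x\mapsto g\ot x$. From the resolution $0\to Rx\to R\to\kk\to0$ we see that $\Ext^1_R(\kk,R)$ is spanned by the class of the map $x\mapsto1$. Hence $\eta(g)=q^{-1}$ and $\hdet(g)=q$. The automorphism $\phi$ is $a\mapsto g^{-1}ag$, so $R\#H$ is CY precisely when $q=1$.
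\end{eg}

\section{The Calabi-Yau property of the braided Hopf algebra}

In this section $H$ is cosemisimple, for instance the group algebra of a finite group. We choose $\lambda$ with $\lambda(1)=1$ and $\lambda S_H=\lambda$. Then $E$ is a projection of $A$ onto $R$.

\begin{lem}\label{key}
For every $c\in A$, the element $E(c_1)\ot S(c_2)$ lies in $R\ot R$.
\end{lem}

\begin{proof}
Since $S$ reverses the comultiplication and $\lambda\pi S=\lambda\pi$, we have
$$E(c_1)\ot S(c_2)=c_1\lambda(\pi(c_2))\ot S(c_3)=c_1\ot E(S(c_2)).$$
The left side lies in $R\ot A$ and the right side in $A\ot R$.
\end{proof}

Let $P$ be an $A$-module. Because $\Delta(R)\subseteq A\ot R$ and $S^2(R)\subseteq R$, the subspaces $P\ot R$ and $P^*\ot R$ are $R$-subbimodules for the actions \eqref{actions}. In both cases $\id\ot E$ is a projection onto the subspace and a map of $R$-bimodules.

\begin{prop}\label{restrict}
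Let $P$ be a finitely generated projective $A$-module. Then $P\ot R$ is a finitely generated projective $R$-bimodule, and there is an isomorphism of $R$-bimodules
$$P^*\ot R\cong\Hom_{R^e}(P\ot R,R^e),$$
natural in $P$.
\end{prop}

\begin{proof}
By \eqref{free}, $A^e$ is free of finite rank over $R^e$. So $P\ot A$ is finitely generated projective over $R^e$, and the same holds for its direct summand $P\ot R$. Proposition \ref{hopf} and Lemma \ref{frob} give a natural isomorphism of $R$-bimodules $\Theta:P^*\ot A\to\Hom_{R^e}(P\ot A,R^e)$, with
$$\Theta(f\ot x)(p\ot y)=E(c_1)\ot E(xS(c_2)y),\qquad c=f(p).$$
By Lemma \ref{key}, $E(c_1)\ot S(c_2)=\sum_j r_j\ot s_j$ with $r_j,s_j\in R$. As $E$ is a map of $R$-bimodules,
$$\Theta(f\ot E(x))(p\ot y)=\sum_jr_j\ot E(x)s_jE(y)=\Theta(f\ot x)(p\ot E(y)).$$
Thus $\Theta$ carries the projection $\id\ot E$ of $P^*\ot A$ to the projection of $\Hom_{R^e}(P\ot A,R^e)$ given by precomposition with $\id\ot E$. It therefore identifies their images, which are $P^*\ot R$ and $\Hom_{R^e}(P\ot R,R^e)$.
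\end{proof}

The second criterion follows.

\begin{thm}\label{down}
Assume that $H$ is cosemisimple and $R\#H$ is CY of dimension $d$. Then $R$ is CY if and only if the map
$$\varphi(r)=S_H(r_{(-1)})\cdot S_R^2(r_{(0)})$$
is an inner automorphism of $R$. In that case its dimension is $d$.
\end{thm}

\begin{proof}
By \eqref{square}, $\varphi=S^2|_R$. By Lemma \ref{cyint}, $A$ has a trivial homological integral in degree $d$. Let $P_\bullet\to\kk$ be a finite resolution by finitely generated projective $A$-modules. By Proposition \ref{restrict}, $P_\bullet\ot R$ is a finite resolution of $R$ by finitely generated projective bimodules. So $R$ is homologically smooth, and
$$\Ext^i_{R^e}(R,R^e)\cong\mathrm H^i(P_\bullet^*\ot R)=\Ext^i_A(\kk,A)\ot R\cong
\begin{cases}0,&i\neq d,\\ R_\varphi,&i=d.\end{cases}$$
Now apply \eqref{inner}.
\end{proof}

\begin{rem}
Let $H=\kk\Gamma$ for a finite group $\Gamma$, and write $r=\sum_g r_g$ for the grading of $R$ defined by the coaction. Then $\varphi(r)=\sum_{g\in\Gamma}g^{-1}\cdot S_R^2(r_g)$, and Theorem \ref{down} becomes \cite[Thm.~3.10]{yz}. In characteristic zero a finite dimensional Hopf algebra is semisimple if and only if it is cosemisimple \cite{lr}. So over such a field Theorems \ref{up} and \ref{down} apply to the same Hopf algebras $H$.
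\end{rem}

\end{document}
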